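\documentclass[12pt]{amsproc}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\lift}{{\uparrow}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}
\title[The Howe correspondence]{The Howe correspondence for\\finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  The Howe correspondence is determined for the symplectic group of any finite abelian group, of odd or even order, with no stable range hypothesis.
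  The irreducible representations of this symplectic group are put in bijection with those irreducible representations of orthogonal groups of quadratic modules which avoid a sign character on certain explicit subgroups.
  A formula for their characters is given, and their multiplicities in Weil representations are computed.
  The main tool is a second fundamental theorem, which describes all linear relations among the indicator functions of Lagrangian submodules.
  The Weil representation of a finite abelian group of even order is decomposed as an application.
\end{abstract}
\maketitle

\section{Background}
\label{sec:background}
A finite abelian group $A$, with Pontryagin dual $\hat A$, gives rise to the group $K=A\times\hat A$ and to the group $\Sp(K)$ of automorphisms of $K$ that preserve its standard alternating pairing.
Our subject is the Howe correspondence for $\Sp(K)$, that is, the decomposition of its Weil representations under the commuting action of an orthogonal group.

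Since $\Sp(K)$ is a product over the primes, we fix a prime $p$, which may be $2$, and a partition $\lambda$, and take
\begin{equation*}
  A=\Z/p^{\lambda_1}\Z\oplus\cdots\oplus\Z/p^{\lambda_l}\Z.
\end{equation*}
When $\lambda$ has $g$ parts, all equal to $k$, the group $\Sp(K)$ is $\Sp_{2g}(\Z/p^k\Z)$.

Dutta and Prasad \cite{DP1} used a notion of degeneration to match the automorphism orbits in $A$ with the order ideals of a poset $P_\lambda$.
Their aim was to decompose the Weil representation on $\C[A]$.
They did so for odd $p$ in \cite{DP2}, extending the homocyclic case \cite{CMS}, and suggested there that Howe duality might be carried over to groups of this kind.

Two families of groups $A$ are well understood.
For cyclic $A$, Kloosterman \cite{Kl}, Tanaka \cite{Ta}, and Nobs and Wolfart \cite{NW} constructed the irreducible representations of $\mathrm{SL}_2(\Z/p^k\Z)$ from Weil representations of small quadratic modules.
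M\"uller and Scheithauer \cite{MS} found the invariant vectors for all quadratic modules.
For elementary abelian $A$ and odd $p$, Pan \cite{Pan} described the correspondence in terms of Lusztig's parametrization, proving a conjecture of Aubert, Michel and Rouquier \cite{AMR}.
In this case Gurevich and Howe \cite{GH} isolated an injective part of the correspondence in the stable range, Montealegre-Mora and Gross \cite{MG} obtained the other constituents by lifting along isotropic subspaces, and Kriz \cite{Kriz} gave a decomposition in all ranges.

For general $A$, the natural setting is that of the Clifford--Weil groups of Nebe, Rains and Sloane \cite{NRS1,NRS2}.
Galindo \cite{Ga} gives orbit bases for the commutants of tensor powers of Clifford groups.
For automorphism groups of modules there is a parallel correspondence, the functor morphing of Crisp, Meir and Onn \cite{CMO}, whose image is studied in \cite{Meir}.
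For $\Sp(K)$ in general we have found no determination in the literature of which representations correspond, or of their characters and multiplicities.

\section{Outline of this article}
\label{sec:outline}
Put $R=\End(A)$.
Weil representations are attached to quadratic modules, which are finite $R$-modules with a compatible non-degenerate quadratic form (Section~\ref{sec:modules}).
They are organized by the following relation.
\begin{defn*}[Degeneration]
  A quadratic module $V$ degenerates to $W$ (written $V\to W$) if $W$ is isometric to $C^\perp/C$ for some isotropic submodule $C$ of $V$.
\end{defn*}
A degeneration embeds the Weil representation $\C[W]$ in $\C[V]$.
The vectors of $\C[W]$ orthogonal to those coming from proper degenerations form a representation $\bigoplus_\sigma\theta(W,\sigma)\boxtimes\sigma$, where $\sigma$ runs over the irreducible representations of the orthogonal group $O(W)$.
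Sections~\ref{sec:weil} and~\ref{sec:invariants} are preparatory, and show that each $\theta(W,\sigma)$ is zero or irreducible.

Our main results say when $\theta(W,\sigma)$ is non-zero, what it is, and how often it occurs.
Their model is Weyl's theory of traceless tensors \cite[Chapter~V]{Weyl}.
The simple $R$-modules $S_k$ are indexed by the distinct parts $k$ of $\lambda$; let $m_k$ be the multiplicity of $k$ in $\lambda$.
The group $O(W)$ has a sign character (Section~\ref{sec:signs}).
Call $\sigma$ \emph{admissible} if there is no submodule $X\cong S_k^{m_k+1}$ such that the restriction of $\sigma$ to the pointwise stabilizer of $X^\perp$ contains the sign character.
(For $p=2$, only the standard submodules of Section~\ref{sec:modules} are tested.)
Theorem~\ref{theorem:occurrence} states that
\begin{equation*}
  \theta(W,\sigma)\neq0\quad\text{if and only if}\quad\sigma\text{ is admissible}.
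\end{equation*}
Theorem~\ref{theorem:character} gives the character of every non-zero $\theta(W,\sigma)$.
Theorem~\ref{theorem:multiplicity} computes the multiplicities in the primitive part of any Weil representation by truncating an induced representation, and a recursion (Lemma~\ref{lemma:recursion}) then gives all the others.

The outcome for $\Sp(K)$ is Theorem~\ref{theorem:classification}.
Its irreducible representations correspond bijectively to the admissible pairs $(W,\sigma)$ in which $W$ has a Lagrangian (and is even, if $p=2$).
As is usual with Howe duality, this is a dictionary between two families of groups: we do not classify the representations of the groups $O(W)$ themselves.

These results rest on Theorem~\ref{theorem:relations}, which finds all linear relations among the indicator functions of Lagrangians.
Lusztig's classification is not used.
In Section~\ref{sec:A} we return to $\C[A]$ and remove the hypothesis of odd order from the multiplicity one theorem of \cite{DP2}.

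\section{Quadratic modules}
\label{sec:modules}
The pairing $b_A(x,y)=\sum_i x_iy_i/p^{\lambda_i}\in\Q/\Z$ identifies $A$ with $\hat A$.
Taking adjoints defines an involution $r\mapsto r^*$ of $R$, which fixes the coordinate projections $e_1,\dots,e_l$.
If $J$ is the Jacobson radical of $R$, then $R/J=\prod_k M_{m_k}(\F_p)$, and the involution induces transposition on each factor.
Thus $S_k=\F_p^{m_k}$.
Write $\ell_k(X)$ for the multiplicity of $S_k$ as a composition factor of a finite $R$-module $X$, and $\ell(X)$ for the length of $X$.
If $\lambda_i=k$, then $|e_iX|=p^{\ell_k(X)}$.

A \emph{quadratic module} is a finite $R$-module $V$ with a function $Q:V\to\Q/\Z$ such that $Q(nv)=n^2Q(v)$ for $n\in\Z$, and such that $b(v,w)=Q(v+w)-Q(v)-Q(w)$ is biadditive, non-degenerate, and satisfies
\begin{equation}
  \label{eq:adjoint}
  b(rv,w)=b(v,r^*w)\quad\text{for all }r\in R.
\end{equation}
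Isometries are required to be $R$-linear, and $O(V)$ is the group of isometries of $V$.
We write $\bar V$ for $(V,-Q)$ and $V\perp V'$ for the orthogonal sum.
The subgroups $e_iV$ are mutually orthogonal, so $\ell_k(X)+\ell_k(X^\perp)=\ell_k(V)$ for every submodule $X$.

A submodule $C$ is \emph{isotropic} if $Q$ vanishes on it.
Then $V_C=C^\perp/C$ is a quadratic module, whose isotropic submodules correspond to those of $V$ containing $C$.
In particular, degeneration is transitive.
A \emph{Lagrangian} is an isotropic submodule $L$ with $L=L^\perp$.
If $L$ is a Lagrangian, so is
\begin{equation*}
  L_C=(L\cap C^\perp)+C.
\end{equation*}

Let $U$ be an $\F_p$-vector space with a quadratic form $q$, possibly degenerate.
Give $S_k\otimes U=U^{m_k}$ the form $Q(u_1,\dots,u_{m_k})=\frac1p\sum_iq(u_i)$.
Its submodules correspond to the subspaces of $U$, and its isotropic submodules to the totally singular subspaces.
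A submodule of a quadratic module is \emph{standard of type $k$} if it is isometric to some such $S_k\otimes U$.
It is \emph{hyperbolic of type $k$ and rank $n$} if $U$ is the hyperbolic space of dimension $2n$.
A non-degenerate standard module with a Lagrangian is hyperbolic.
For odd $p$, every submodule isomorphic to a power of $S_k$ is standard.
\begin{lemma}
  \label{lemma:standard}
  A sum of standard submodules of type $k$ is standard.
\end{lemma}
\begin{proof}
  As a module, the sum is $S_k\otimes U$ for some $U$.
  By (\ref{eq:adjoint}), $b$ is given on it by $\frac1p\sum_i\beta(u_i,u_i')$ for a symmetric bilinear form $\beta$ on $U$.
  Choose a basis $(u_\alpha)$ of $U$ such that each $S_k\otimes u_\alpha$ lies in one of the given submodules.
  Then $Q(s\otimes u_\alpha)=\frac1pc_\alpha\sum_i s_i^2$ with $2c_\alpha=\beta(u_\alpha,u_\alpha)$.
  Let $q$ be the quadratic form with polar form $\beta$ and $q(u_\alpha)=c_\alpha$.
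  The difference between $Q$ and $\frac1p\sum_iq(u_i)$ is additive and vanishes on each $S_k\otimes u_\alpha$, so it is zero.
\end{proof}
The \emph{core} $Z=Z(V)$ is the sum of those isotropic simple submodules which are orthogonal to every isotropic simple submodule.
It is isotropic and stable under $O(V)$.
\begin{lemma}
  \label{lemma:split}
  Let $D$ be isotropic with $D\cap Z=0$.
  Then $V=H\perp W$, where $H$ is an orthogonal sum of hyperbolic modules and $D$ is a Lagrangian of $H$.
  In particular, $D$ is semisimple, $D\cap JV=0$, and $V_D\cong W$.
\end{lemma}
\begin{proof}
  Let $E$ be the sum of all isotropic simple submodules, and $D_0$ the socle of $D$.
  A simple submodule of $D_0\cap E^\perp$ would lie in $Z$.
  So $D_0\cap E^\perp=0$, that is, $D_0^\perp+E=V$.
  Hence $V=D_0^\perp\oplus D'$ for some sum $D'$ of isotropic simple submodules.
  The module $H=D_0\oplus D'$ is non-degenerate and has $D_0$ as a Lagrangian.
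  Its isotypic components are mutually orthogonal, and are standard by Lemma~\ref{lemma:standard}, so they are hyperbolic.
  Put $W=H^\perp$.
  From $D\subset D_0^\perp=D_0\oplus W$ we get $D=D_0\oplus(D\cap W)$.
  The second summand has zero socle, so $D=D_0$.
\end{proof}
\begin{example}
  \label{example:running}
  Let $A=\Z/2\Z$ and $V=\F_2^4$, with $Q(v)$ a quarter of the number of non-zero coordinates of $v$.
  Then $O(V)$ is the symmetric group $\mathfrak S_4$.
  The only non-zero isotropic submodule is the core, which is spanned by $(1,1,1,1)$.
  The standard submodules are the subspaces consisting of vectors of even weight.
\end{example}

\section{Weil representations and lifts}
\label{sec:weil}
Write $\ee(x)=e^{2\pi ix}$, and let $\C[V]$ be the space of functions on $V$.
For $t\in R^\times$, $r\in R$ and $1\leq i\leq l$, define unitary operators as in \cite{NRS1}:
\begin{align*}
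  (\mathsf a_tf)(v)&=f(t^{-1}v),\\
  (\mathsf n_rf)(v)&=\ee(Q(rv))f(v),\\
  (\mathsf f_if)(v)&=|e_iV|^{-1/2}\sum_{w\in e_iV}\ee(b(v,w))f(w+(1-e_i)v).
\end{align*}
Let $\Gamma$ be the free group on the symbols $\mathsf a_t$, $\mathsf n_r$, $\mathsf f_i$.
The \emph{Weil representation} of $V$ is the resulting representation of $\Gamma$ on $\C[V]$.
Using $\Gamma$ lets us treat all quadratic modules at once; it maps onto $\Sp(K)$ (Section~\ref{sec:symplectic}).
Being unitary, $\C[V]$ is completely reducible.
Its dual is $\C[\bar V]$, and $\C[V\perp V']=\C[V]\otimes\C[V']$.
The action $(uf)(v)=f(u^{-1}v)$ of $O(V)$ commutes with that of $\Gamma$.

For isotropic $C$, the \emph{lift} $\lift_C:\C[V_C]\to\C[V]$ pulls a function back to $C^\perp$ and extends it by zero.
\begin{lemma}
  \label{lemma:lift}
  The lift is an injective map of representations of $\Gamma$.
\end{lemma}
\begin{proof}
  Injectivity is clear, as is compatibility with $\mathsf a_t$ and $\mathsf n_r$.
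  Under $\C[V]=\bigotimes_i\C[e_iV]$, the lift is the tensor product of the lifts along $e_iC\subset e_iV$, and $\mathsf f_i$ is the Fourier transform in the $i$th factor.
  The Fourier transform exchanges the properties of being invariant under $e_iC$ and of being supported on its orthogonal complement.
  The normalizations agree because $|e_iV|^{-1/2}|e_iC|=|e_iV_C|^{-1/2}$.
\end{proof}
The orthogonal projection $P_C$ onto the image of $\lift_C$ averages over cosets of $C$ and multiplies by the indicator function of $C^\perp$.
So $P_CP_{C'}=P_{C+C'}$ when $C$ and $C'$ are orthogonal.
Define the \emph{new} and \emph{primitive} parts of $\C[V]$ by
\begin{equation*}
  N(V)=\bigcap_{C\neq0}\ker P_C,\qquad M(V)=\bigcap_{0\neq C\subset Z}\ker P_C.
\end{equation*}
Here and below, sums and intersections of this kind run over isotropic submodules.
Since lifts compose, induction on $|V|$ gives
\begin{equation}
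  \label{eq:span}
  \C[V]=\sum_C\lift_CN(V_C).
\end{equation}
\begin{lemma}
  \label{lemma:primitive}
  The lifts define a surjection of representations of $\Gamma\times O(V)$,
  \begin{equation*}
    \Sigma:\bigoplus_{D\cap Z=0}N(V_D)\longrightarrow M(V).
  \end{equation*}
\end{lemma}
\begin{proof}
  The terms of (\ref{eq:span}) with $C\cap Z\neq0$ are orthogonal to $M(V)$, so it suffices to see that the other terms lie in $M(V)$.
  Let $D\cap Z=0$ and $0\neq B\subset Z$.
  By Lemma~\ref{lemma:split}, $D$ is a sum of isotropic simple submodules, hence orthogonal to $B$.
  For $f\in N(V_D)$ we get $P_B\lift_Df=P_{B+D}\lift_Df=\lift_DP_{(B+D)/D}f=0$.
\end{proof}

\section{Invariants and intertwiners}
\label{sec:invariants}
If $Rv=Rw$, then $w=tv$ for a unit $t$.
Indeed, writing $w=rv$, we have $Rr+\operatorname{Ann}(v)=R$, and then $r+\operatorname{Ann}(v)$ contains a unit by Bass's lemma for semilocal rings \cite[Lemma~6.4]{Bass}.
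For the module $A$, this is the fact from \cite{DP1} that elements which degenerate to each other lie in one orbit.

The next lemma is a case of a statement that Nebe, Rains and Sloane \cite{NRS1,NRS2} prove for matrix rings over chain rings, and conjecture in general.
We include a proof, whose first steps are theirs.
\begin{lemma}
  \label{lemma:invariants}
  The $\Gamma$-invariants in $\C[V]$ are spanned by the indicator functions $1_L$ of the Lagrangians $L$ of $V$.
\end{lemma}
\begin{proof}
  Each $1_L$ is invariant, being a lift from $V_L=0$.
  By (\ref{eq:span}) and complete reducibility, it suffices to show that $N(V)$ contains no invariant $f\neq0$ when $V\neq0$.

  Suppose that it does.
  Invariance under the $\mathsf n_r$ shows that $Rv$ is isotropic whenever $f(v)\neq0$.
  Invariance under the $\mathsf a_t$ shows that $f$ is constant on the generators of $Rv$.
  As $f$ is new, its sum over any non-zero isotropic submodule is zero.
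  Applying this to a minimal $Rv$ with $f(v)\neq0$ gives $f(0)\neq0$.
  Scale $f$ so that $f(0)=1$.

  Choose $i$ with $e_iV\neq0$, and let $v\in e_iV$ be non-zero with $f(v)\neq0$.
  As a quotient of $Re_i$, the module $Rv$ has a unique maximal submodule $C$.
  Therefore
  \begin{equation*}
    (|Rv|-|C|)f(v)=-\sum_{c\in C}f(c)\in\{0,-1\},
  \end{equation*}
  and $f(v)<0$.
  This gives the contradiction $1=(\mathsf f_if)(0)\leq|e_iV|^{-1/2}<1$.
\end{proof}
Applied to $\bar W\perp V$, the lemma says that $\Hom_\Gamma(\C[W],\C[V])$ is spanned by the operators
\begin{equation*}
  (T_Lf)(v)=\sum_{w:\,(w,v)\in L}f(w),
\end{equation*}
where $L$ is a Lagrangian of $\bar W\perp V$.
Put $B=L\cap W$ and $D=L\cap V$.
The projections of $L$ are $B^\perp$ and $D^\perp$, so $L$ induces an isometry $\varphi:W_B\to V_D$, and
\begin{equation}
  \label{eq:goursat}
  T_L=\lift_D\circ\varphi\circ\lift_B^*.
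\end{equation}
Conversely, each such triple $(B,D,\varphi)$ comes from exactly one $L$.

For an irreducible representation $\sigma$ of $O(W)$, define
\begin{equation*}
  \theta(W,\sigma)=\Hom_{O(W)}(\sigma,N(W)).
\end{equation*}
\begin{lemma}
  \label{lemma:duality}
  The space $\Hom_\Gamma(N(W),N(V))$ is spanned by the isometries from $W$ onto $V$.
  Each $\theta(W,\sigma)$ is zero or irreducible.
  If it is non-zero, it determines $(W,\sigma)$ up to isomorphism, and it occurs in $\C[V]$ if and only if $V\to W$.
\end{lemma}
\begin{proof}
  Restricting (\ref{eq:goursat}) to $N(W)$ and projecting to $N(V)$ gives zero unless $B$ and $D$ are both zero.
  This proves the first assertion.
  So $N(W)$ and $N(V)$ have no common constituent unless $W\cong V$, and the commutant of $\Gamma$ on $N(W)$ is the image of the group algebra of $O(W)$.
  The rest follows from the double centralizer theorem and (\ref{eq:span}).
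\end{proof}

\section{Signs}
\label{sec:signs}
For Lagrangians $L$, $L'$ of $V$ and for $u\in O(V)$, put
\begin{equation*}
  \epsilon(L,L')=(-1)^{\ell(L/(L\cap L'))},\qquad\sgn(u)=(-1)^{\ell((u-1)V)}.
\end{equation*}
The following lemma is classical for vector spaces; we adapt the argument of \cite[Section~2]{KMR}.
\begin{lemma}
  \label{lemma:sign}
  Any three Lagrangians satisfy $\epsilon(L_1,L_2)\epsilon(L_2,L_3)=\epsilon(L_1,L_3)$.
  The function $\sgn$ is a character of $O(V)$, and $\epsilon(L,uL)=\sgn(u)$ for every Lagrangian $L$.
\end{lemma}
\begin{proof}
  We treat each $\ell_k$ separately, replacing $V$ and the $L_j$ by their images under an $e_i$ with $\lambda_i=k$.
  Let $n$ be the common order of the $L_j$, and put $a_{jj'}=|L_j\cap L_{j'}|$ and $a=|L_1\cap L_2\cap L_3|$.
  On the group of triples $x\in L_1\times L_2\times L_3$ with sum zero, the pairing $b(x_1,y_2)$ is alternating, since $b(x_1,x_2)=Q(-x_3)-Q(x_1)-Q(x_2)=0$.
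  A triple $x$ lies in the radical if and only if $x_1$ is orthogonal to $L_2\cap(L_1+L_3)$, that is, $x_1\in L_2+(L_1\cap L_3)$.
  The quotient by the radical is therefore
  \begin{equation*}
    \frac{L_1\cap(L_2+L_3)}{(L_1\cap L_2)+(L_1\cap L_3)},\quad\text{of order}\quad\frac{na/a_{23}}{a_{12}a_{13}/a}.
  \end{equation*}
  It carries a non-degenerate alternating pairing, so this order is a square.
  Hence $n^3/(a_{12}a_{13}a_{23})$ is a square, which proves the first assertion.

  It follows that $\epsilon(L,uL)$ is independent of $L$ and multiplicative in $u$.
  Apply this to the isometry $(1,u)$ of $\bar V\perp V$.
  The diagonal Lagrangian gives the value $\sgn(u)$, so $\sgn$ is a character.
  The Lagrangian $L\oplus L$ gives the value $\epsilon(L,uL)$.
\end{proof}

\section{Relations}
\label{sec:relations}
Let $\mathcal F(V)$ be the vector space with a basis element $[L]$ for each Lagrangian $L$ of $V$.
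A \emph{relation} is an element of the kernel of the evaluation map $[L]\mapsto1_L$.
For isotropic $C$, put
\begin{equation*}
  \rho_C=\sum_{L\supset C}\epsilon(L_0,L)[L],
\end{equation*}
where $L_0$ is a fixed Lagrangian.
Changing $L_0$ changes at most the sign of $\rho_C$.

Join two Lagrangians of a hyperbolic module of rank $n\geq1$ if their intersection has length $n-1$.
The result is the dual polar graph $D_n(p)$.
With $[j]_p=(p^j-1)/(p-1)$, this graph is connected and regular of degree $[n]_p$, and its eigenvalues are
\begin{equation}
  \label{eq:eigenvalues}
  [n-j]_p-[j]_p,\qquad0\leq j\leq n
\end{equation}
(see \cite[Theorem~9.4.3]{BCN}).
By Lemma~\ref{lemma:sign}, it is bipartite, with the two sides distinguished by $\epsilon$.
So the two sides have equal size, and the eigenspace for $-[n]_p$ is spanned by $\rho_0$.
\begin{lemma}
  \label{lemma:rho}
  If $V_C$ is hyperbolic of type $k$ and rank greater than $m_k$, then $\rho_C$ is a relation.
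\end{lemma}
\begin{proof}
  Suppose that $v$ lies in some Lagrangian containing $C$, and put $C'=C+Rv$.
  The module $C'/C$ is a cyclic power of $S_k$, so it has length at most $m_k$.
  Thus $V_{C'}$ is hyperbolic of positive rank, and the Lagrangians containing $C'$ are equally divided between the two signs.
  These are the terms of $\rho_C$ which contribute at $v$.
\end{proof}
\begin{theorem}
  \label{theorem:relations}
  For every quadratic module $V$, the space of relations is spanned by the $\rho_C$ for which $V_C$ is hyperbolic of some type $k$ and of rank $m_k+1$.
\end{theorem}
\begin{proof}
  Let $\mathcal K$ be the space of relations and $\mathcal R\subset\mathcal K$ the span in question.
  We use induction on $|V|$.

  For isotropic $C$, define an operator $\tilde P_C$ on $\mathcal F(V)$ by
  \begin{equation*}
    \tilde P_C[L]=\frac{|L\cap C|}{|C|}\,[L_C].
  \end{equation*}
  Evaluation takes $\tilde P_C$ to $P_C$, so $\tilde P_C$ preserves $\mathcal K$.
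  A positive multiple of a basis element is determined by its evaluation, so $\tilde P_C\tilde P_{C'}=\tilde P_{C+C'}$ for orthogonal $C$ and $C'$.
  An element of $\tilde P_C\mathcal K$ is a relation among Lagrangians containing $C$, which amounts to a relation for $V_C$.
  By induction,
  \begin{equation}
    \label{eq:induction}
    \tilde P_C\mathcal K\subset\mathcal R\quad\text{for }C\neq0.
  \end{equation}

  Suppose first that $L\cap Z\neq0$ for every Lagrangian $L$.
  The operators $1-\tilde P_C$, for $0\neq C\subset Z$, commute, and each $[L]$ is killed by one of them.
  Their product is therefore zero.
  Expanding it and using (\ref{eq:induction}) gives $\mathcal K\subset\mathcal R$.

  Otherwise $V$ is an orthogonal sum of hyperbolic modules, by Lemma~\ref{lemma:split}.
  If $V=0$, there are no non-zero relations.
  If not, write $V=H\perp V'$, where $H$ is an isotypic component, of type $k$ and rank $n\geq1$.
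  Then $\mathcal F(V)=\mathcal F(H)\otimes\mathcal F(V')$.
  Let $\Omega$ be the sum of the $\tilde P_C$ over the isotropic simple submodules $C$ of $H$.
  (This is a Kneser--Hecke operator; compare \cite{Nebe}.)
  It acts through the first tensor factor.
  A Lagrangian $L$ of $H$ contains $[n]_p$ such $C$, and each neighbour of $L$ equals $L_C$ for exactly $p^{n-1}$ of the others.
  Since $|C|=p^{m_k}$,
  \begin{equation*}
    \Omega=[n]_p+p^{\,n-1-m_k}\mathbf A,
  \end{equation*}
  where $\mathbf A$ is the adjacency operator of $D_n(p)$.
  Thus $\Omega$ is diagonalizable, and $\mathcal K\subset\Omega\mathcal K+\ker\Omega$.
  By (\ref{eq:induction}), $\Omega\mathcal K\subset\mathcal R$.
  By (\ref{eq:eigenvalues}), the kernel of $\Omega$ comes from the $j$ for which
  \begin{equation*}
    p^{m_k}(p^n-1)=p^{n-1}(p^j-p^{n-j}).
  \end{equation*}
  This forces $2j>n$.
  Comparing the parts prime to $p$ gives $j=n$, and then $n=m_k+1$.
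  In that case $\ker\Omega$ is spanned by the elements $\rho_0\otimes[L']=\pm\rho_{L'}$, where $L'$ is a Lagrangian of $V'$.
  As $V_{L'}\cong H$, these lie in $\mathcal R$.
\end{proof}

\section{Occurrence and multiplicities}
\label{sec:multiplicities}
For a submodule $X$ of $V$, let
\begin{equation*}
  O_X=\{u\in O(V):(u-1)V\subset X\}.
\end{equation*}
This is the pointwise stabilizer of $X^\perp$.
A \emph{sign vector for $X$} in a representation of $O(V)$ is a non-zero vector on which $O_X$ acts by $\sgn$.
If a representation is generated by sign vectors, then each of its irreducible constituents, being a quotient, contains a sign vector for one of the same submodules.
\begin{defn*}[Height]
  For an irreducible representation $\tau$ of $O(V)$, let $\hgt_k(\tau)$ be the greatest length of a standard submodule $X$ of type $k$ for which $\tau$ contains a sign vector.
  We call $\tau$ \emph{admissible} if $\hgt_k(\tau)\leq m_k$ for all $k$.
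\end{defn*}
Submodules of standard modules are standard, so this agrees with Section~\ref{sec:outline}.
In the next two lemmas $V\to W$, and $d_k=\frac12(\ell_k(V)-\ell_k(W))$.
\begin{lemma}
  \label{lemma:upper}
  If $\theta(W,\sigma)$ is non-zero and $\theta(W,\sigma)\boxtimes\tau$ occurs in $\C[V]$, then $\hgt_k(\tau)\leq m_k+d_k$ for all $k$.
\end{lemma}
\begin{proof}
  Let $X$ be standard of type $k$ and length $n>m_k+d_k$.
  We must show that $a_X=\sum_{u\in O_X}\sgn(u)u$ kills the $\theta(W,\sigma)$-isotypic part of $\C[V]$.

  In $\bar V\perp V$, let $\Delta$ be the diagonal and $C=\{(y,y):y\in X^\perp\}$.
  Regard $X$ as a submodule of the second summand $V$.
  Then $C^\perp=\Delta\oplus X$.
  So $C^\perp/C$ is the sum of $X$ and the Lagrangian $\Delta/C\cong S_k^n$.
  By Lemma~\ref{lemma:standard}, it is hyperbolic of type $k$ and rank $n$.

  A Lagrangian $L\supset C$ meets the second summand in an isotropic submodule of $X$.
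  This intersection is zero exactly when $L$ is the graph of some $u\in O_X$, and then $T_L=u$ and $\epsilon(\Delta,L)=\sgn(u)$.
  With $\mu$ the M\"obius function of the lattice of submodules, we get
  \begin{equation*}
    a_X=\sum_{B\subset X}\mu(0,B)\sum_{L\supset C+B}\epsilon(\Delta,L)\,T_L,
  \end{equation*}
  where $B$ is isotropic.
  The module $(C+B)^\perp/(C+B)$ is hyperbolic of rank $n-\ell(B)$.
  If $\ell(B)\leq d_k$, the inner sum vanishes by Lemma~\ref{lemma:rho}.
  If $\ell(B)>d_k$, its image lies in $\lift_B\C[V_B]$.
  This space does not contain $\theta(W,\sigma)$, by Lemma~\ref{lemma:duality}, because $\ell_k(V_B)<\ell_k(W)$.
\end{proof}
For $x\in\mathcal F(\bar W\perp V)$, define $T_x$ by linearity.
Let $\mathcal M$ be the span of the $[L]$ with $L\cap W=0$ and $L\cap Z(V)=0$.
These $L$ correspond to the isometries $W\to V_D$ with $D\cap Z(V)=0$.
Let $\mathcal M_0$ consist of the $x\in\mathcal M$ for which $T_x$ vanishes on $N(W)$.
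Both spaces are representations of $O(V)$.
\begin{lemma}
  \label{lemma:lower}
  Every irreducible constituent $\tau$ of $\mathcal M_0$ has $\hgt_k(\tau)>m_k+d_k$ for some $k$.
\end{lemma}
\begin{proof}
  Let $x\in\mathcal M_0$.
  Since $N(W)$ is the common kernel of the maps $\lift_B^*$ with $B\neq0$, complete reducibility gives $T_x=\sum_{B\neq0}U_B\lift_B^*$ for some $\Gamma$-maps $U_B:\C[W_B]\to\C[V]$.
  By Lemma~\ref{lemma:invariants}, $T_x=T_y$, where $y$ is a combination of Lagrangians that meet $W$ non-trivially.
  Thus $x-y$ is a relation.
  Let $\pr$ be the projection onto $\mathcal M$ which kills the basis elements outside $\mathcal M$.
  It commutes with $O(V)$, and $x=\pr(x-y)$.
  By Theorem~\ref{theorem:relations}, $\mathcal M_0$ lies in the span of the vectors $\pr(\rho_C)$, where $C^\perp/C$ is hyperbolic of some type $k$ and rank $m_k+1$.
  It suffices to show that such a vector, if non-zero, is a sign vector for a standard submodule of type $k$ and length $m_k+d_k+1$.

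  If $\pr(\rho_C)\neq0$, then $C\subset L$ for some $[L]\in\mathcal M$.
  Put $D=L\cap V$ and $Y=C^\perp\cap V$.
  As $C^\perp/C$ is semisimple, Lemma~\ref{lemma:split} gives
  \begin{equation*}
    JY\subset C\cap JV\subset D\cap JV=0.
  \end{equation*}
  So $Y$ is semisimple.
  Let $X$ be its $S_k$-isotypic component.
  The form $Q$ on $X$ is pulled back from $C^\perp/C$, so $X$ is standard.
  Now $Y$ is the orthogonal complement in $V$ of the projection of $C$, and this projection is isomorphic to $C$ because $C\cap W=0$.
  Since $\ell_k(C)=\frac12(\ell_k(V)+\ell_k(W))-(m_k+1)$,
  \begin{equation*}
    \ell(X)=\ell_k(V)-\ell_k(C)=m_k+d_k+1.
  \end{equation*}
  Finally, the projection of $C$ lies in $X^\perp$.
  So for $u\in O_X$, the isometry $(1,u)$ fixes $C$ and permutes the Lagrangians containing it.
  By Lemma~\ref{lemma:sign}, it multiplies $\rho_C$ by $\sgn(u)$.
\end{proof}
\begin{theorem}
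  \label{theorem:occurrence}
  The representation $\theta(W,\sigma)$ is non-zero if and only if $\sigma$ is admissible.
\end{theorem}
\begin{proof}
  Take $V=W$, so that every $d_k$ is zero.
  Lemma~\ref{lemma:upper} shows that admissibility is necessary.
  In this case $\mathcal M$ is the group algebra of $O(W)$, and $\mathcal M_0$ is the annihilator of $N(W)$.
  If $\theta(W,\sigma)=0$, then $\sigma$ occurs in $\mathcal M_0$, and is inadmissible by Lemma~\ref{lemma:lower}.
\end{proof}
\begin{example}
  \label{example:admissible}
  In Example~\ref{example:running}, $\sgn$ is the usual sign character.
  The groups $O_X$, for standard $X$ of length two, are the conjugates of $\mathfrak S_3$ and of $\mathfrak S_2\times\mathfrak S_2$.
  By Young's rule, the admissible representations are those of shapes $(4)$ and $(3,1)$.
\end{example}
\begin{example}
  Let $p$ be odd and $A=\Z/p^2\Z$, and let $W$ be free of rank two over $\Z/p^2\Z$.
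  The only submodule to be tested is $X=pW$.
  Here $O_X$ is the kernel of reduction modulo $p$, on which $\sgn$ is trivial.
  So $\sigma$ is admissible exactly when it is non-trivial on this kernel.
  This is the primitivity condition familiar from \cite{Kl,Ta}.
\end{example}
The stabilizer $O(V)_D$ of an isotropic submodule $D$ acts on $V_D$, so a representation $\sigma$ of $O(V_D)$ may be viewed as one of $O(V)_D$.
Let $I(D,\sigma)$ be obtained from $\Ind_{O(V)_D}^{O(V)}\sigma$ by deleting every constituent $\tau$ such that $\hgt_k(\tau)>m_k+\ell_k(D)$ for some $k$.
\begin{theorem}
  \label{theorem:multiplicity}
  For every quadratic module $V$, as representations of $\Gamma\times O(V)$,
  \begin{equation*}
    M(V)\cong\bigoplus_D\bigoplus_\sigma\theta(V_D,\sigma)\boxtimes I(D,\sigma).
  \end{equation*}
  Here $D$ runs over representatives of the $O(V)$-orbits of isotropic submodules with $D\cap Z=0$, and $\sigma$ runs over the admissible representations of $O(V_D)$.
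  Every constituent of $\ker\Sigma$ under $O(V)$ is inadmissible.
\end{theorem}
\begin{proof}
  By Theorem~\ref{theorem:occurrence}, the domain of the surjection $\Sigma$ of Lemma~\ref{lemma:primitive} is the displayed sum with the full induced representations in place of the $I(D,\sigma)$.
  By Lemma~\ref{lemma:upper}, the deleted constituents lie in $\ker\Sigma$.

  Conversely, suppose that $\theta(W,\sigma)\boxtimes\tau$ occurs in $\ker\Sigma$.
  Then $\tau$ occurs in $\Hom_\Gamma(N(W),\ker\Sigma)$.
  By Lemma~\ref{lemma:duality}, the natural $O(V)$-map
  \begin{equation*}
    \mathcal M\longrightarrow\Hom_\Gamma\Big(N(W),\bigoplus_{D\cap Z=0}N(V_D)\Big)
  \end{equation*}
  is surjective.
  Its composite with $\Sigma$ takes $x$ to the restriction of $T_x$ to $N(W)$.
  So $\mathcal M_0$ maps onto $\Hom_\Gamma(N(W),\ker\Sigma)$.
  By Lemma~\ref{lemma:lower}, $\hgt_k(\tau)>m_k+d_k$ for some $k$.
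  In particular, $\tau$ is inadmissible.
  As $d_k=\ell_k(D)$ whenever $V_D\cong W$, the constituent is one of those deleted.
\end{proof}
When $Z=0$, we have $M(V)=\C[V]$.
This holds, for instance, when $p$ is odd and $V$ is semisimple, so the theorem includes the whole correspondence for the pair $(\Sp_{2g},O(V))$ over $\F_p$.

\section{Characters}
\label{sec:characters}
Fix $\gamma\in\Gamma$ and $u\in O(V)$.
In this section, sums over submodules are restricted to those which are isotropic and stable under $u$.
For such a submodule $C$, let $\mu_u(C)$ be the value at $(0,C)$ of the M\"obius function of the lattice of $u$-stable submodules.
M\"obius inversion will play the role that it plays for orders of orbits in \cite[Section~8]{DP1}.
\begin{lemma}
  \label{lemma:recursion}
  We have
  \begin{equation*}
    \tr(\gamma u\mid M(V))=\sum_{B\subset Z}\mu_u(B)\tr(\gamma u\mid\C[V_B]).
  \end{equation*}
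\end{lemma}
\begin{proof}
  The projections attached to the submodules of $Z$ satisfy $P_BP_{B'}=P_{B+B'}$.
  So their joint eigenspaces $E_B$ are indexed by the submodules $B$ of $Z$, with $P_{B'}$ acting on $E_B$ by $1$ if $B'\subset B$, and by $0$ otherwise.
  The isometry $u$ takes $E_B$ to $E_{uB}$.
  Hence, for $u$-stable $B$,
  \begin{equation*}
    \tr(\gamma u\mid\C[V_B])=\sum_{B\subset B'\subset Z}\tr(\gamma u\mid E_{B'}).
  \end{equation*}
  Since $E_0=M(V)$, inversion gives the formula.
\end{proof}
The term $B=0$ is the character of $\C[V]$, and the others involve smaller quadratic modules.
Theorem~\ref{theorem:multiplicity} and this lemma therefore determine, by recursion on $|V|$, the multiplicity of every $\theta(W,\sigma)\boxtimes\tau$ in $\C[V]$.

Define
\begin{equation*}
  \chi_V(\gamma,u)=\sum_C\mu_u(C)\tr(\gamma u\mid\C[V_C]).
\end{equation*}
\begin{theorem}
  \label{theorem:character}
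  For every admissible representation $\sigma$ of $O(W)$,
  \begin{equation*}
    \tr(\gamma\mid\theta(W,\sigma))=\frac1{|O(W)|}\sum_{u\in O(W)}\overline{\tr\sigma(u)}\;\chi_W(\gamma,u).
  \end{equation*}
  In particular,
  \begin{equation*}
    \dim\theta(W,\sigma)=\frac1{|O(W)|}\sum_{u\in O(W)}\overline{\tr\sigma(u)}\sum_C\mu_u(C)\,|(W_C)^u|,
  \end{equation*}
  where $(W_C)^u$ is the set of fixed points of $u$ in $W_C$.
\end{theorem}
\begin{proof}
  Put $\delta_V(u)=\chi_V(\gamma,u)-\tr(\gamma u\mid N(V))$.
  It suffices to show, by induction on $|V|$, that the class function $\delta_V$ is a linear combination of inadmissible characters of $O(V)$.

  Inverting the definition of $\chi$ gives $\tr(\gamma u\mid\C[V_B])=\sum_{C\supset B}\chi_{V_C}(\gamma,u)$.
  Substitute this in Lemma~\ref{lemma:recursion}.
  The coefficient of $\chi_{V_C}$ is $\sum_{B\subset C\cap Z}\mu_u(B)$, which is $1$ if $C\cap Z=0$, and $0$ otherwise.
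  Thus
  \begin{equation*}
    \tr(\gamma u\mid M(V))=\sum_{D\cap Z=0}\chi_{V_D}(\gamma,u).
  \end{equation*}
  Subtracting the trace on the domain of $\Sigma$, we get
  \begin{equation*}
    \sum_{D\cap Z=0}\delta_{V_D}(u)=-\tr(\gamma u\mid\ker\Sigma).
  \end{equation*}
  By Theorem~\ref{theorem:multiplicity}, the right side involves only inadmissible characters.
  On the left, the term $D=0$ is $\delta_V$, and the other terms group into the class functions $\Ind_{O(V)_D}^{O(V)}\delta_{V_D}$.

  It remains to see that if $D\cap Z=0$ and $\sigma'$ is an inadmissible representation of $O(V_D)$, then every constituent of $\Ind_{O(V)_D}^{O(V)}\sigma'$ is inadmissible.
  Write $V=H\perp W'$ as in Lemma~\ref{lemma:split}, and identify $V_D$ with $W'$.
  Then $\sigma'$ has a sign vector for a standard $X\subset W'$ of some type $k$ and length greater than $m_k$.
  Since $H\subset X^\perp$, the group $O_X$ and its sign character are the same whether formed in $V$ or in $W'$.
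  The sign vector generates $\sigma'$ under $O(W')\subset O(V)_D$, and hence generates the induced representation.
  So each constituent has a sign vector for $X$.
\end{proof}
\begin{example}
  In Example~\ref{example:running}, $\chi_V(1,u)=|V^u|-|(V_Z)^u|$.
  Its values on the cycle types $1^4$, $21^2$, $2^2$, $31$, $4$ are $12$, $6$, $0$, $3$, $0$.
  For both shapes found in Example~\ref{example:admissible}, $\theta(V,\sigma)$ has dimension $3$.
  This accounts for $\dim N(V)=12=3\cdot1+3\cdot3$.
\end{example}

\section{Representations of the symplectic group}
\label{sec:symplectic}
Identify $K$ with $A\oplus A$, with the pairing $b_A(x,y')-b_A(y,x')$.
Then $\Sp(K)$ is a group of $2\times2$ matrices over $R$.
Define a homomorphism $\Gamma\to\Sp(K)$ by
\begin{equation}
  \label{eq:matrices}
  \mathsf a_t\mapsto\begin{pmatrix}t&0\\0&(t^*)^{-1}\end{pmatrix},\quad
  \mathsf n_r\mapsto\begin{pmatrix}1&0\\r^*r&1\end{pmatrix},\quad
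  \mathsf f_i\mapsto\begin{pmatrix}1-e_i&-e_i\\e_i&1-e_i\end{pmatrix}.
\end{equation}
The next lemma is a case of the generation theorem of \cite[Section~4]{NRS1}.
\begin{lemma}
  \label{lemma:onto}
  This homomorphism is surjective.
\end{lemma}
\begin{proof}
  A self-adjoint element of $R$ is a sum of multiples of the $e_i=e_i^*e_i$ and of an element $r+r^*=(1+r)^*(1+r)-1-r^*r$.
  So the image contains all lower unitriangular elements of $\Sp(K)$.
  Conjugation by $\mathsf f_1\cdots\mathsf f_l$ gives the upper unitriangular ones.

  Modulo $J$, an element of $\Sp(K)$ lies in $\prod_k\Sp_{2m_k}(\F_p)$.
  Every Lagrangian subspace of $\F_p^{2m}$ is transverse to some coordinate Lagrangian.
  So, after multiplying on the left by suitable $\mathsf f_i$, we may assume that the upper left entry is a unit modulo $J$, hence a unit.
  The element then factors in $\Sp(K)$ as a product of a lower unitriangular, a diagonal and an upper unitriangular matrix.
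\end{proof}
Call $W$ \emph{even} if $\sum_jQ(r_jw)=0$ for all $w\in W$ whenever $\sum_jr_j^*r_j=0$.
For odd $p$ this always holds, since $Q(rw)=\frac12b(w,r^*rw)$.
\begin{theorem}
  \label{theorem:classification}
  Consider the isomorphism classes of pairs $(W,\sigma)$, where $W$ is an even quadratic module having a Lagrangian and $\sigma$ is an admissible representation of $O(W)$.
  The map $(W,\sigma)\mapsto\theta(W,\sigma)$ is a bijection from this set onto the set of isomorphism classes of irreducible representations of $\Sp(K)$.
\end{theorem}
\begin{proof}
  For a finite $R$-module $X$, let $H(X)=X\oplus\Hom(X,\Q/\Z)$, with $(r\xi)(x)=\xi(r^*x)$ and $Q(x,\xi)=\xi(x)$.
  This is an even quadratic module, and $X$ is a Lagrangian.
  For $f\in\C[H(X)]$ and $x,y\in X$, put $\tilde f(x,y)=\sum_\xi f(x,\xi)\ee(-\xi(y))$.
  Direct substitution shows that $\mathsf a_t$, $\mathsf n_r$ and $\mathsf f_i$ take $\tilde f(x,y)$ to
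  \begin{equation*}
    \tilde f(t^{-1}x,t^*y),\quad\tilde f(x,y-r^*rx),\quad\tilde f\big((1-e_i)x+e_iy,\,(1-e_i)y-e_ix\big).
  \end{equation*}
  Thus $\C[H(X)]$ is the permutation representation of $\Sp(K)$ on $X\oplus X$.
  For $X=R^2$ it contains the regular representation.
  By (\ref{eq:span}), Lemma~\ref{lemma:duality}, Theorem~\ref{theorem:occurrence} and Lemma~\ref{lemma:onto}, it remains to show that the degenerations of the modules $H(R^n)$ are exactly the even quadratic modules having a Lagrangian.

  Both properties pass to degenerations; for the second, use $L_C/C$.
  Conversely, let $W$ have both, and choose generators $w_1,\dots,w_n$.
  Since $W$ is even and $\Q/\Z$ is divisible, there are additive maps $\xi_j:R\to\Q/\Z$ with $\xi_j(r^*r)=Q(rw_j)$ for all $r$.
  On $F=R^n$, put
  \begin{equation*}
    \beta(x,y)=\sum_j\xi_j(x_j^*y_j)+\sum_{i<j}b(x_iw_i,y_jw_j).
  \end{equation*}
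  Then $\beta(rx,y)=\beta(x,r^*y)$ and $\beta(x,x)=Q(\sum_jx_jw_j)$.
  So $x\mapsto(x,\beta(x,\cdot))$ embeds $F$ in $H(F)$ as a submodule on which $Q$ is pulled back from $W$.
  Let $C$ be the image of the kernel of $F\to W$.
  It is isotropic, and $W$ embeds isometrically in $H(F)_C$, so $H(F)_C\cong W\perp W'$ for some $W'$.
  As $W$ has a Lagrangian, $H(F)\to W'$.
  Hence $W'$ has a Lagrangian, and so $H(F)\to W$.
\end{proof}
\begin{example}
  Take $A=(\Z/p^k\Z)^g$.
  The even quadratic modules are the powers $D^g$, where $D$ is a finite abelian group with a non-degenerate quadratic form $Q$ such that $p^kQ=0$, and $O(D^g)=O(D)$.
  So the irreducible representations of $\Sp_{2g}(\Z/p^k\Z)$ are indexed by the pairs $(D,\sigma)$ in which $D$ has a Lagrangian, and $\sigma$ has no sign vector for any subgroup $X\cong(\Z/p\Z)^{g+1}$ on which $pQ$ vanishes.
\end{example}

\section{The Weil representation of $A$}
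\label{sec:A}
Make $A$ a quadratic module by putting $Q(x)=\frac12b_A(x,x)$ for odd $p$, and $Q(x)=\sum_ix_i^2/2^{\lambda_i+1}$ for $p=2$.
The generators of $\Gamma$ permute the Weyl operators $f(v)\mapsto\ee(b_A(y,v))f(v-x)$, up to scalars, according to the matrices (\ref{eq:matrices}).
They also commute with $f(v)\mapsto f(-v)$.
For odd $p$, we therefore recover the representation studied in \cite{DP2}, up to scalars.
For $p=2$, the operators $\mathsf n_{e_i}^{2^{\lambda_i}}$ and their conjugates by the $\mathsf f_i$ generate the Weyl operators of the $2$-torsion subgroup $K[2]$.
So $\Gamma$ acts projectively through an extension of $\Sp(K)$ by $K[2]$, namely the centralizer of $f(v)\mapsto f(-v)$ in the Clifford group, taken modulo scalars.

By \cite[Theorem~4.1]{DP1}, the submodules of $A$ are the subgroups
\begin{equation*}
  A_I=\bigoplus_ip^{r_i}\Z/p^{\lambda_i}\Z
\end{equation*}
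attached to the order ideals $I$ of $P_\lambda$, where $\langle r_1,\dots,r_l\rangle$ records the boundary of $I$.
Such a submodule is isotropic exactly when $2r_i\geq\lambda_i$ for all $i$ (for odd $p$), or $2r_i>\lambda_i$ for all $i$ (for $p=2$).
For these ideals, put $W_I=A_I^\perp/A_I$.
\begin{theorem}
  \label{theorem:A}
  For every prime $p$, the groups $O(W_I)$ are abelian, and
  \begin{equation*}
    \C[A]\cong\bigoplus_I\bigoplus_\sigma\theta(W_I,\sigma),
  \end{equation*}
  where $A_I$ is isotropic and $\sigma$ runs over all characters of $O(W_I)$.
  The summands are irreducible and pairwise inequivalent.
\end{theorem}
\begin{proof}
  The group $e_iW_I$ is cyclic of order $p^{2r_i-\lambda_i}$.
  So $W_I$ determines $I$, and $O(W_I)$, which preserves each $e_iW_I$, is abelian.
  Also, $W_I$ has no submodule isomorphic to $S_k^2$, so every $\sigma$ is admissible.
  The theorem follows from (\ref{eq:span}), Lemma~\ref{lemma:duality} and Theorem~\ref{theorem:occurrence}.
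\end{proof}
\begin{example}
  For $A=\Z/8\Z$, the modules $W_I$ are $\Z/8\Z$ and $\Z/2\Z$, with orthogonal groups of orders $2$ and $1$.
  By Theorem~\ref{theorem:character}, the three constituents of $\C[A]$ have dimensions $3$, $3$ and $2$.
\end{example}

\end{document}
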